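\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Ambient dimension of divisorial contractions]{On the ambient dimension of threefold divisorial contractions to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a divisorial contraction to an arbitrary curve between terminal threefolds is, near a fiber with $\rho$ components, a weighted blowup in an ambient space of dimension at most $3\rho+9$, and at most $8$ if $\rho=1$. The number $8$ is optimal. There is no bound independent of $\rho$, even for smooth curves through $cA$ points.
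\end{abstract}
\maketitle

\section{Introduction}
The steps of the three-dimensional minimal model program have long been known to exist, but writing them in coordinates is a separate problem. For divisorial contractions to points, the work of Kawamata, Hayakawa, Kawakita and Yamamoto gives an answer of uniform shape: one finds weighted blowups in cyclic quotients of affine spaces of dimension at most five (cf.\ \cite{Kaw24}). We ask to what extent this remains true for a divisorial contraction $\phi\colon Y\to X$ to a curve $C$.

We first review what is known. If $Y$ is Gorenstein, then $\phi$ is an ordinary blowup, by Mori \cite{Mor82} and Cutkosky \cite{Cut88}. Neighborhoods of irreducible fibers were studied through their surface sections by Mori, Koll\'ar and Prokhorov \cite{Mor88,KM92,Mor02,MP11,MP19}. Tziolas \cite{Tz03,Tz05} treated smooth curves on Du Val sections of $X$. Ducat \cite{Duc16} computed, by unprojection, symbolic Rees algebras of singular curves in smooth threefolds.

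The closest work is that of H.-K.~Chen, J.-J.~Chen and J.~A.~Chen \cite{CCC24}. Their Theorem 1.1 realizes a contraction to a smooth curve, near a point of index $r$, as a weighted blowup in some $\A^N/\mu_r$, with no control of $N$. Their Theorem 1.2 asserts that $N\le5$ suffices when the point is Gorenstein, and also for $r>1$ under a hypothesis on the preimage of $C$ in the canonical cover.

In this article we bound $N$ with no hypothesis on the curve or the point, and we show that the bounds are essentially the best possible. A weighted blowup is always understood to have center $C$ on $X$. We call it {\it tight} if, roughly speaking, the orbifold charts of the ambient blowup cut out the canonical covers of $Y$ (see Definition \ref{wb}). This is the property that lets one read the singularities of $Y$ from the weights.

\begin{thm}\label{main}
Let $\phi\colon Y\to X$ be a threefold divisorial contraction to a curve $C$. Let $P\in C$ be any point, let $r$ be the Cartier index of $X$ at $P$, and let $\rho$ be the number of irreducible components of $\phi^{-1}(P)$. Over an analytic neighborhood of $P$, the morphism $\phi$ is a tight weighted blowup in $\A^N/\mu_r$ with
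\[N\le 3\rho+9.\]
If $\rho=1$, one can take $N\le 8$.
\end{thm}

\begin{cor}\label{cor}
Suppose that $C$ has $b$ branches at $P$ and that the analytic local class group of $X$ at $P$ has rank $\sigma$. Then one can take $N\le3(\sigma+b)+9$. If $X$ is analytically $\Q$-factorial and $C$ is unibranch at $P$, one can take $N\le8$.
\end{cor}

The idea is that one need not generate the symbolic Rees algebra of $C$. It is enough to embed a neighborhood of the fiber as an orbifold. Since the fiber is a curve, a few general sections do this, provided that their degrees satisfy the right congruences at the non-Gorenstein points. For $\rho=1$ we also use the general elephant theorem of Koll\'ar and Mori. The setting is prepared in Section 2, and Theorem \ref{main} is proved in Section 3.

The second half of the article concerns lower bounds.

\begin{thm}\label{eight}
There is a divisorial contraction to a curve, with irreducible fiber over a $cA$ point $P$, which near $P$ is not a weighted blowup, tight or not, in an ambient space of dimension at most $7$.
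\end{thm}

\begin{thm}\label{unb}
For every $\rho\ge1$ there is a divisorial contraction to a smooth curve through a $cA$ point $P$, whose fiber over $P$ has $\rho$ components, with the following properties.
\begin{enumerate}
\item If it is a tight weighted blowup in $\A^N$ near $P$, then $N\ge3\rho+4$.
\item If it is any weighted blowup in $\A^N$ near $P$, then $N2^N>\rho$.
\end{enumerate}
\end{thm}

Thus $8$ is the optimal constant for irreducible fibers, the coefficient $3$ in Theorem \ref{main} is optimal, and no universal bound exists. In particular \cite[Theorem 1.2]{CCC24} does not hold as stated. Example \ref{five} is a small counterexample to that classification, which can be checked by hand and locates the gap. No result of \cite{CCC24} is used below.

For $\rho\ge2$ we do not determine the best additive constant in Theorem \ref{main}, which lies between $4$ and $9$. Without tightness, our lower bound is only logarithmic in $\rho$.

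The examples for Theorems \ref{eight} and \ref{unb} come from deforming contractions of surfaces, a method taken from \cite{KM92} and set up in Section 4. The surface in Section 5 is non-normal, of the kind described in \cite{Tz05} and \cite[Theorem 1.9]{MP11}. Those in Section 6 are toric. They are produced by a version with varying coefficients of Mori's recursion \cite{Mor02,HTU17}, which can be viewed as a sequence of polygon mutations in the sense of \cite{ACGK12}. For the related phenomenon of curves that embed in no toric variety of small dimension, see \cite{BCT26}.

\section{Preliminaries}
The ground field is $\Cc$. A {\it divisorial contraction to a curve} is a projective birational morphism $\phi\colon Y\to X$ of $\Q$-factorial terminal threefolds such that $-K_Y$ is $\phi$-ample and the exceptional locus is a prime divisor $E$ mapping onto a curve $C$. One has $K_Y=\phi^*K_X+E$, so $-E$ is $\phi$-ample.

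We fix $P\in C$ and replace $X$ and $Y$ by their analytic germs along $P$ and $F:=\phi^{-1}(P)_{\rm red}$. The germs need not be $\Q$-factorial, and $C$ and $E$ may become reducible. We write $\rho$ for the number of components of $F$, $n$ for the number of non-Gorenstein points of $Y$, and $\edim$ for embedding dimension.

\subsection{Terminal singularities and the central fiber}
We use the following known results.

\begin{thm}[{\cite{Mor85}, \cite[Lemma 5.1]{Kaw88}}]\label{sing}
Let $Q$ be a threefold terminal singularity of index $m$, with canonical cover $V_Q$. Every $\Q$-Cartier Weil divisor at $Q$ is linearly equivalent to a multiple of $K$. Identify the characters of $\mu_m$ with $\Z/m$ so that the sections of $\Oo(-kK)$ are the functions of weight $k$ on $V_Q$. Then $V_Q$ embeds equivariantly in $\Cc^4$ with weights $(c,-c,1,0)$, where $c$ is a unit modulo $m$, except for type $cAx/4$, where $m=4$ and the weights are $(1,-1,1,2)$.
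\end{thm}

\begin{thm}[Mori, Koll\'ar--Mori]\label{fiber}\leavevmode
\begin{enumerate}
\item The curve $F$ is a connected union of smooth rational curves, and taking degrees gives $\Pic Y\cong\Z^\rho$. Two components can meet only at a non-Gorenstein point \cite[1.3, 1.15]{Mor88}.
\item A component of $F$ contains at most two non-Gorenstein points. If it contains two, then neither has type $cAx/4$, and its preimage in the canonical cover of each is smooth \cite[6.7, \S9]{Mor88}, \cite[2.2, 2.12, 2.13]{KM92}.
\item If $\rho=1$ and $S\in|-K_Y|$ is general, then $S\to\phi(S)$ is a birational morphism of normal surfaces with at worst Du Val singularities \cite[1.7, 2.2]{KM92}.
\end{enumerate}
\end{thm}

\subsection{Divisor classes}
Let $\Lambda\cong\Z\oplus\Z/r$ be the group of Weil divisor classes
\[\lambda=(k,j):=-kE-j\phi^*K_X\]
on $Y$. We put $\deg\lambda=k$ and $\kappa=(1,1)=-K_Y$. Let $X^\sharp$ be the canonical cover of $X$, and let $I^{(k)}$ be the ideal of functions on $X^\sharp$ vanishing to order at least $k$ along the preimage of $C$. Then $H^0(Y,\Oo(\lambda))$ is the part of weight $j$ of $I^{(k)}$. The function $1$ gives a section $s$ of class $(-1,0)$ with divisor $E$. The section of degree $k$ given by $x\in I^{(k)}$ is written $x/s^k$.

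For $Q\in F$ of index $m$, let $\lambda\mapsto\lambda(Q)\in\Z/m$ be the restriction to the local class group, normalized by $\kappa(Q)=1$. Its kernel $\Lambda_Q$ consists of the classes that are Cartier at $Q$.

\begin{lem}\label{classes}\leavevmode
\begin{enumerate}
\item One has $n\le\rho+1$. If $n\ge2$, no point has type $cAx/4$.
\item If $Q$ is non-Gorenstein, then $\Lambda_Q$ is infinite cyclic.
\item If $\rho=1$, then $\Lambda$ contains the class of every $\Q$-Cartier Weil divisor.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{fiber}, the incidence graph of components and non-Gorenstein points is connected. It has $\rho+n$ vertices and at most $2\rho$ edges, so $n\le\rho+1$. Moreover, any two non-Gorenstein points are joined by a chain of components, each containing two such points. This gives (1).

Let $F'$ be a component with two non-Gorenstein points $Q$ and $Q'$, the latter of index $m'$. Take a semi-invariant on $V_{Q'}$ that restricts to a coordinate on the smooth preimage of $F'$. Its weight is a unit, because $\mu_{m'}$ acts freely off the origin. It therefore defines a divisor $D$ near $Q'$ such that
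\begin{equation}\label{disc}
D\cap F'=\{Q'\},\qquad D\cdot F'=1/m',\qquad D\text{ generates }\Z/m'.
\end{equation}
Let $\tau\in\Lambda_Q$ be torsion, with $\tau\sim jD$ near $Q'$. Then $0=\tau\cdot F'\equiv j/m'$ modulo $\Z$, so $\tau$ is Cartier at $Q'$. Moving along chains, we see that $\tau$ lies in the torsion-free group $\Pic Y$. This proves (2).

For (3), let $D$ be $\Q$-Cartier. As $\Pic Y\cong\Z$, we have $D\sim_\Q\alpha E$ for some $\alpha\in\Q$. So $\phi_*D$ is $\Q$-Cartier, and $\phi_*D\sim jK_X$ for some $j$. Then $D-jK_Y$ is linearly equivalent to an exceptional $\Q$-Cartier Weil divisor. By the negativity lemma this divisor is a multiple of $E$, and the multiple is an integer because $E$ is reduced.
\end{proof}

Put $\Gamma=\operatorname{Hom}(\Lambda,\Cc^*)=\Cc^*\times\mu_r$ and
\[U=\operatorname{Spec}_Y\bigoplus_{\lambda\in\Lambda}\Oo(\lambda).\]
Then $Y=U/\Gamma$, and a section of class $\lambda$ is a function of weight $\lambda$ on $U$. Every $\Oo(\lambda)$ becomes trivial on $V_Q$. Hence over a neighborhood of $Q$ we have $U\cong(\Gamma\times V_Q)/\mu_m$, where $\mu_m\subset\Gamma$ is the annihilator of $\Lambda_Q$. For $p\in U$ over $Q$, it follows that:
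\begin{itemize}
\item the stabilizer of $p$ is $\mu_m$, and $T_pU=\Cc\oplus T_0V_Q$ as a representation of $\mu_m$, the trivial summand being tangent to the orbit;
\item a collection of sections is injective on the orbit of $p$ if and only if the classes of those not vanishing at $p$ generate $\Lambda_Q$.
\end{itemize}
We denote by $U_F$ the reduced preimage of $F$ in $U$.

\subsection{Weighted blowups}
Let $\mu_r$ act on the coordinates $x_i$ of $\A^N$ with weights $j_i$, and let $a_i\ge0$ be integers. The weighted blowup of $\A^N/\mu_r$ with weights $(a_i)$ is $W/\Gamma$, where
\[W=\A^{N+1}_{s,\bar x_1,\dots,\bar x_N}\setminus\{\bar x_i=0\text{ for all }i\text{ with }a_i>0\}.\]
Here $s$ has weight $(-1,0)$, $\bar x_i$ has weight $(a_i,j_i)$, and $x_i=s^{a_i}\bar x_i$.

\begin{defn}\label{wb}
We say that $\phi$ is a {\it weighted blowup in $\A^N/\mu_r$} if there are semi-invariant generators $x_1,\dots,x_N$ of the maximal ideal of $X^\sharp$ and weights $a_i$ such that the $x_i$ with $a_i>0$ cut out $C$ as a set, and $Y$ is isomorphic over $X$ to the proper transform of $X$ in $W/\Gamma$. It is {\it tight} if moreover $x_i\in I^{(a_i)}$ and
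\[\Phi=(s,\ x_1/s^{a_1},\ \dots,\ x_N/s^{a_N})\]
is a closed embedding of $U$ into $W$ over a neighborhood of the origin.
\end{defn}

If the weights induce the whole filtration $\{I^{(k)}\}$, which is the condition sought in \cite[\S3]{CCC24}, then the components of $\Phi$ generate the ring of sections, and the weighted blowup is tight.

\begin{lem}\label{crit}
Let $x_i\in I^{(a_i)}$ be semi-invariant generators of the maximal ideal of $X^\sharp$. Suppose that $\Phi$ maps $U_F$ injectively into $W$ and that $d\Phi$ is injective on $T_pU$ for all $p\in U_F$. Then $\phi$ is a tight weighted blowup with weights $(a_i)$.
\end{lem}
\begin{proof}
After shrinking $X$ we have $\Phi(U)\subset W$. The actions of $\Gamma$ are proper, and so is $Y\to W/\Gamma$. Hence $\Phi$ is proper. The locus of $W$ over which $\Phi$ is a closed embedding is open and invariant, and by hypothesis it contains the preimage of the origin. It thus contains the preimage of a neighborhood of the origin. Taking invariants, $Y\to W/\Gamma$ is a closed embedding, and its image is the proper transform. The $x_i$ of positive weight vanish simultaneously exactly where $s=0$.
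\end{proof}

\section{Construction of weighted blowups}
This section contains the proof of Theorem \ref{main}. Since $-E$ is $\phi$-ample, every class $\lambda$ of sufficiently large degree has the following property: at any two points $Q$ of $F$, the $1$-jets of weight $\lambda(Q)$ on $V_Q$ of a section of class $\lambda$ can be prescribed independently. We call such a class {\it large}. General sections are taken from a finite-dimensional space with this property.

\begin{lem}\label{gen}
Let $\Psi$ be a finite, possibly empty, collection of sections, and let $K_p\subset T_pU$ be the kernel of $d\Psi$. Let $f_1,\dots,f_q$ be general sections of large classes $\lambda_1,\dots,\lambda_q$.
\begin{enumerate}
\item At a non-Gorenstein point $Q$, one has $f_i\ne0$ whenever $\lambda_i\in\Lambda_Q$. At any other point of $F$, at most one $f_i$ vanishes.
\item The differential of $(\Psi,f_1,\dots,f_q)$ is injective at every $p\in U_F$, provided that
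\begin{enumerate}
\item over Gorenstein points $\dim K_p\le q$, with equality over only finitely many points;
\item over each non-Gorenstein point $Q$, the weights of $K_p^*$, counted with multiplicity, occur among $\lambda_1(Q),\dots,\lambda_q(Q)$.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
The vanishing of two sections at a Gorenstein point is a condition of codimension $2>\dim F$, which gives (1). As $\deg\lambda_i\neq0$, the covector $df_i$ at a point over $Q$ is an arbitrary covector of weight $\lambda_i(Q)$. This proves (2) over any prescribed finite subset of $F$. Over the remaining points $\dim K_p<q$, so the non-injective linear maps $K_p\to\Cc^q$ have codimension at least $2$.
\end{proof}

If $n=0$, then $X$ is smooth and $\phi$ is the blowup of a plane curve \cite{Cut88}. This is a tight weighted blowup with $N=4$. From now on we assume $n\ge1$.

\begin{pro}\label{lin}
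The contraction $\phi$ is a tight weighted blowup with $N\le\max\{3n+6,10\}$.
\end{pro}
\begin{proof}
Let $Q_1,\dots,Q_n$ be the non-Gorenstein points. Let $c_j>0$ represent the weight $c$ of Theorem \ref{sing} at $Q_j$, with $c_j=1$ for $cAx/4$. By Lemma \ref{classes}, $\Lambda_{Q_j}$ has a generator $\varepsilon_j$ of positive degree. Fix a Cartier class $\eta$ of very large degree and consider the $3n+2$ large classes
\[\eta,\qquad \zeta=\kappa+\eta,\qquad \alpha_j=\varepsilon_j+\eta,\qquad \beta_j^+,\quad\beta_j^-\qquad(1\le j\le n),\]
where $\beta_j^\pm(Q_j)=\pm c_j$. For $j=1$ we take specifically
\[\beta_1^+=c_1\zeta+\alpha_1,\qquad\beta_1^-=-c_1\zeta+k\alpha_1+\eta\quad(k\gg0).\]
If there is a $cAx/4$ point, then $n=1$, and we add one large class with value $2$ at $Q_1$. Let $q\ge5$ be the number of classes, and let $f=(f_1,\dots,f_q)$ be general sections of them.

Any $q-1$ of these classes generate $\Lambda$. Indeed, $\eta$ and $\alpha_1$ generate $\Lambda_{Q_1}$, and so they generate $\Lambda$ together with any one of $\zeta,\beta_1^+,\beta_1^-$. On the other hand, the span of these last three contains $\alpha_1$ and $\eta$. Also, $\eta$ and $\alpha_j$ generate $\Lambda_{Q_j}$. By Lemma \ref{gen}(1), $f$ is nowhere zero on $U_F$ and is injective on each orbit.

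Let $p',p''$ lie over distinct points $Q',Q''$ of $F$. Independently of $f(p')$, the vector $f(p'')$ ranges over a linear space. Its dimension is $q$ if $Q''$ is Gorenstein, and at least $2$ otherwise. So the condition $f(p'')\in\Gamma f(p')$ has codimension at least $q-1>\dim(F\times F)$ if one of the points is Gorenstein. It has positive codimension for each of the finitely many other pairs. Hence $f$ is injective on $U_F$.

Lemma \ref{gen}(2) applies with $\Psi=\emptyset$. Over Gorenstein points $\dim T_pU\le5$, and it equals $4$ over smooth points. Over $Q_j$ the weights are among $(0,c_j,-c_j,1,0)$, or $(0,1,-1,1,2)$ for $cAx/4$.

Now take four semi-invariant generators of the maximal ideal of $X^\sharp$, with weight $0$. Adjoin the $q$ functions corresponding to the $f_i$, with their degrees as weights. Lemma \ref{crit} gives the result with $N=q+4$.
\end{proof}

\begin{pro}\label{irr}
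If $\rho=1$, then $\phi$ is a tight weighted blowup with $N\le8$.
\end{pro}
\begin{proof}
Let $z$ be a section of class $\kappa$ defining the surface $S$ of Theorem \ref{fiber}(3). Then $S\cap F$ is connected and contains all non-Gorenstein points. The preimages of $S$ in $V_Q$ and of $\phi(S)$ in $X^\sharp$ are Cartier divisors with isolated singularities, hence normal. They cover Du Val singularities without ramification in codimension one, so they are at worst Du Val and have embedding dimension at most $3$.

In particular, the maximal ideal of $X^\sharp$ is generated by $sz$ and three more semi-invariants. We give these four functions the weights $1,0,0,0$. By Lemma \ref{crit}, it suffices to find four sections of positive degree which, together with $z$, have no common zero on $U_F$, are injective on $U_F$, and have injective differential there. By Theorem \ref{fiber}(2) there are two cases.

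\medskip\noindent{\bf Case I.} $n=1$. Let $Q$ be the non-Gorenstein point. A small smooth surface transversal to $F$ at a general point $Q_0$ is a divisor on the germ $Y$. By Lemma \ref{classes}(3), its class $\lambda_0$ generates $\Lambda_Q=\Pic Y$. Let $f_0$ be a section defining it, and put $\Psi=(z,f_0)$.

\smallskip\noindent{\bf Claim.} Over $F\setminus\{Q\}$ one has $\dim K_p\le3$, with equality over finitely many points only.

\smallskip
Over $F\setminus\{Q\}$ the surface $U_F$ is smooth. On it $df_0$ is nowhere zero: over $Q_0$ by transversality, and elsewhere by Euler's formula. Suppose that $F\subset S$. Then $\ker dz$ is the tangent space of the preimage of $S$. It contains $T_pU_F$, and its dimension is at most $4$, and generically $3$. The claim follows.

Suppose that $F\not\subset S$, so that $S\cap F=\{Q\}$. Choose $a,b>0$ with $a\lambda_0=b\kappa$. The function $f_0^a/z^b$ on $F\cong\Pp^1$ has divisor $aQ_0-aQ$, so it is unramified off $Q_0$ and $Q$. Over $Q_0$, the nonzero covector $df_0$ kills the orbit direction. Since $dz$ does not kill the orbit direction, $dz$ and $df_0$ are independent at every point over $F\setminus\{Q\}$. This proves the claim.

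\smallskip
Over $Q$, the representation $K_p$ is isomorphic to the tangent space of the preimage of $S$ in $V_Q$. Its dual weights therefore occur among three of the four weights in Theorem \ref{sing}, and at least two of these three are units. Choose large classes $\lambda_1,\lambda_2,\lambda_3$ with these values at $Q$, the first two being units. The group $\Lambda/\Z\lambda_1$ is finite and generated by $\lambda_0$. Adding a positive multiple of $\lambda_0$ to $\lambda_2$, we may assume that $\lambda_2$ generates it too. Then any two of $\lambda_0,\lambda_1,\lambda_2$ generate $\Lambda$.

Let $f_1,f_2,f_3$ be general sections of these classes. They do not vanish at $Q_0$. By Lemma \ref{gen}, the map $(z,f_0,\dots,f_3)$ is nowhere zero, has injective differential, and is injective on each orbit in $U_F$.

Finally, suppose that it identifies points $p',p''$ over $Q'\ne Q''$, where we may assume $Q''\ne Q$. Then $f_0(p')=f_0(p'')\ne0$, since $f_0$ has only one zero on $F$. Given $p'$ and $Q''$, this leaves finitely many $p''$, and each imposes three independent conditions on $(f_1,f_2,f_3)$. As $3>\dim(F\times F)$, this does not happen for general sections.

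\medskip\noindent{\bf Case II.} $n=2$. Let $Q_1,Q_2$ be the non-Gorenstein points, of indices $m_1,m_2$. Now $F\subset S$, and $U_F$ is smooth by Theorem \ref{fiber}(2). Let $D_i$ be the divisor \eqref{disc} at $Q_i$, with class $\lambda_i\in\Lambda$ and defining section $f_i$. Then $m_1\lambda_1=m_2\lambda_2$ generates $\Pic Y$, and $\lambda_1,\lambda_2$ generate $\Z/m_1\times\Z/m_2$. Hence
\[\Lambda=\Z\lambda_1+\Z\lambda_2,\qquad\Lambda_{Q_1}=\Z\lambda_2,\qquad\Lambda_{Q_2}=\Z\lambda_1.\]
The function $f_1^{m_1}/f_2^{m_2}$ maps $F$ isomorphically onto $\Pp^1$, and $f_i$ is a coordinate on the preimage of $F$ in $V_{Q_i}$. Therefore $(f_1,f_2)$ is an injective immersion of $U_F$ into $\Cc^2\setminus\{0\}$.

Put $\Psi=(z,f_1,f_2)$. Then $K_p$ has codimension $2$ in the tangent space of the preimage of $S$. So $\dim K_p\le2$ everywhere, and $\dim K_p=1$ generically. Since $\Lambda\to\Z/m_1\times\Z/m_2$ is onto, there are two large classes whose values include the weights of $K_p^*$ over both $Q_1$ and $Q_2$. By Lemma \ref{gen}, general sections $f_3,f_4$ of these classes complete the construction.
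\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The theorem follows from Propositions \ref{lin} and \ref{irr}, because $n\le\rho+1$. The class group of the germ $Y$ has rank at most $\sigma+b$ and contains $\Pic Y\cong\Z^\rho$. Hence $\rho\le\sigma+b$, which gives the corollary.
\end{proof}

\section{Contractions obtained from surfaces}
We prepare two lemmas for the lower bounds. The first produces divisorial contractions, in the algebraic and $\Q$-factorial sense of Section 2, from surfaces.

\begin{lem}\label{real}
Let $Y$ be a germ of a terminal threefold along a compact connected curve $F$, with $-K_Y$ positive on every component of $F$. Let $H=(t=0)$ be a reduced surface containing $F$. Suppose that $\psi\colon H\to T$ is a proper morphism onto a Du Val germ $(T,P)$ of type $A$ which contracts $F$ to $P$, is an isomorphism elsewhere, and satisfies $\psi_*\Oo_H=\Oo_T$ and $R^1\psi_*\Oo_H=0$.

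Then $\psi$ extends to the germ $\phi\colon Y\to X$ of a divisorial contraction to a curve $C$, where $T=(t=0)\subset X$ and $P$ is at worst a $cA$ point. For the nearby fibers of $t$ one has $C\cdot T=\chi(Y_t)-\chi(X_t)$.
\end{lem}
\begin{proof}
The conditions on $\psi_*\Oo_H$ and $R^1\psi_*\Oo_H$ imply that deformations of $H$ blow down to deformations of $T$ (\cite[11.3--11.4]{KM92}, cf.\ \cite[\S3]{MP11}). This gives a proper bimeromorphic morphism $\phi\colon Y\to X$ with $-K_Y$ relatively ample. For small $t\ne0$, the surface $Y_t$ is smooth and $X_t$ is normal. The contracted curves are $K$-negative, so they are disjoint $(-1)$-curves and $X_t$ is smooth. Their number is $C\cdot T=\chi(Y_t)-\chi(X_t)$.

Thus $X$ has at worst an isolated singularity $f:=xy-g(z,u)=0$ in $\Cc^4$. Also $K_Y=\phi^*K_X+E$ with $E$ reduced, and $Y=\operatorname{Proj}\bigoplus I^{(k)}$. It remains to find an algebraic model.

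By finite determinacy we may take $g$ to be an irreducible polynomial. Then the affine hypersurface $X'=(f=0)$ is factorial, since $x$ is prime and $X'\setminus(x=0)\cong\Cc^*\times\A^2$. Moving $C$ by the flow of a general vector field on $X$ vanishing at $P$, we may assume that $x$ vanishes identically on no branch of $C$.

Choose polynomials $x(\tau),z(\tau),u(\tau)$ whose expansions at $\tau=1,\dots,b$ agree to high order with parametrizations of the $b$ branches, and which have no other common zero. Together with $y=g/x$ they parametrize an irreducible algebraic curve $C'\subset X'$. Let $\fm$ be the maximal ideal of $(\Cc^4,0)$ and fix $k\gg0$. The conductor of $C$ has finite colength. So for a close enough approximation, the differences of the two parametrizations are restrictions to $C$ of functions in $\fm^k$. This gives an automorphism $\theta\equiv\mathrm{id}\bmod\fm^k$ with $\theta(C)=C'$ as germs.

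Let $\mathfrak a$ be the ideal of $C$ in $\Cc^4$, and let $\mathfrak j$ be the Jacobian ideal of $f$, which contains a power of $\fm$. By the Artin--Rees lemma,
\[f\circ\theta-f\in\mathfrak a\cap\fm^k\subset\mathfrak j^2\fm^2\mathfrak a.\]
Tougeron's implicit function theorem \cite{Tou68} now gives a vector $\delta$ with entries in $\mathfrak j\fm^2\mathfrak a$ such that $f\circ(\mathrm{id}+\delta)=f\circ\theta$. The automorphism $\theta\circ(\mathrm{id}+\delta)^{-1}$ preserves $f$ and maps $C$ to $C'$.

Shrink $X'$ in the Zariski topology so that $X'$ and $C'$ are smooth off $P$. Symbolic powers commute with passage to the analytic local ring. By faithful flatness, the symbolic Rees algebra of $C'$ is finitely generated. Its $\operatorname{Proj}$ has germ $Y$ over $P$ and is the ordinary blowup elsewhere. It is terminal, and its exceptional divisor is prime, $\Q$-Cartier and relatively anti-ample. Since $X'$ is factorial, it is $\Q$-factorial.
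\end{proof}

The second lemma records what an arbitrary weighted blowup, tight or not, says about $E$.

\begin{lem}\label{nec}
Suppose that $r=1$, that $E$ or $F$ is irreducible, and that $\phi$ is a weighted blowup with coordinates $x_i$ and weights $a_i$. Then there are a subset $\mathcal A\subset\{i\mid a_i>0\}$ and integers $b_i>0$ for $i\in\mathcal A$ with the following properties. One has $x_i\in I^{(b_i)}$, and the $N_0$ coordinates of weight zero, together with the sections $\tilde x_i=x_i/s^{b_i}$, embed the reduced surface $E$ in $\A^{N_0}\times\Pp(b_i\mid i\in\mathcal A)$.
\end{lem}
\begin{proof}
Consider the exceptional $\Q$-divisor of the ambient blowup which equals $\frac1{a_i}\operatorname{div}(x_i)$ on the $i$-th chart. Its restriction to $Y$ has support $E$, and so equals $\alpha E$ for some rational $\alpha>0$. This is clear if $E$ is irreducible, and follows from the negativity lemma if $F$ is.

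The surface $E$ is a subvariety of $\A^{N_0}\times\Pp(a_i\mid a_i>0)$. Let $\mathcal A$ index the homogeneous coordinates that are not identically zero on $E$. For $i\in\mathcal A$ we have $\operatorname{div}(x_i)\ge\alpha a_iE$, with equality along some component of $E$. Hence $b_i=\alpha a_i$ is an integer. Rescaling the weights does not change a weighted projective space, and a Laurent monomial of degree zero in the $x_i$ equals the same monomial in the $\tilde x_i$.
\end{proof}

\section{A contraction of ambient dimension eight}
We now construct the example for Theorem \ref{eight}. In $\Pp(1,2,5,7,12,17)$, with coordinates indexed by their weights, consider the equations
\[y_7y_{17}=y_{12}^2+y_1^{20}y_2^2,\qquad y_2y_{17}=y_7y_{12}+y_1^{14}y_5.\]
Let $Y$ be the germ they define along $F=(y_2=y_5=y_7=y_{12}=0)=\Pp(1,17)$.

On the $y_{17}$-chart one can solve for $y_2$ and $y_7$ near $F$, which gives a quotient singularity $\frac1{17}(1,5,12)$. On the $y_1$-chart one eliminates $y_5$ and finds the quadric $y_7y_{17}=y_{12}^2+y_2^2$, with an ordinary double point $R\in F$. So $Y$ is terminal, and $-K_Y=\Oo(44-24-19)=\Oo(1)$ by adjunction. The equations show that
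\[t=\frac{y_2y_{12}-y_7^2}{y_1^{14}}=\frac{y_5y_{12}-y_1^6y_2^2y_7}{y_{17}}\]
is a regular function on $Y$. Put $H=(t=0)$.

\begin{lem}\label{H}
The surface $H$ satisfies the hypotheses of Lemma \ref{real}, with $T$ of type $A_1$.
\end{lem}
\begin{proof}
On the $y_1$-chart, $H$ is an intersection of two quadrics, birational to the cone $y_2y_{12}=y_7^2$. It is reduced and irreducible, and is normalized by $\Cc^2_{A,B}/\frac14(1,1)$ via
\[(y_1,y_2,y_5,y_7,y_{12},y_{17})=(1,\ A^3B,\ A^7B,\ A^2B^2,\ AB^3,\ A^4+B^4).\]
On the canonical cover of the $y_{17}$-chart, $t\equiv y_5y_{12}$ modulo $(y_5,y_{12})^4$. So there $H$ consists of two smooth branches crossing transversally along the $y_1$-axis. Rescaling the above parametrization by $\zeta$ gives these two branches:
\begin{align*}
&(\zeta,\ \delta^3,\ \zeta^6\delta^7,\ \delta^2,\ \delta,\ 1+\zeta^{20}\delta^4),&&\zeta=B^{-4/17},\quad\delta=AB^{3/17},\\
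&(\zeta,\ \zeta^{14}\delta,\ \delta,\ \zeta^{48}\delta^2,\ \zeta^{82}\delta^3,\ 1+\zeta^{116}\delta^4),&&\zeta=A^{-4/17},\quad\delta=A^{99/17}B.
\end{align*}
Therefore the normalization $H'$ of $H$ is the germ, along its two compact curves $F_1$ and $F_2$, of the toric surface with lattice $\Z^2+\Z\cdot\frac14(1,1)$ and rays
\[\tfrac14(3,-17),\qquad(1,0),\qquad(0,1),\qquad\tfrac14(-17,99).\]
This surface contracts to the $A_1$ singularity $T=(xx'=w^2)$, where
\[x=A^{17}B^3,\qquad w=A^{58}B^{10},\qquad x'=A^{99}B^{17}.\]

The ideal of $F_1\cup F_2$ in $\Oo_{H'}$ lies in $\Oo_H$. On the $y_{17}$-chart this follows from transversality. On the $y_1$-chart that ideal is generated by $y_2,y_7,y_{12}$, we have $\Oo_{H'}=\Oo_H[A^4]$, and
\[A^4y_2=y_2y_{17}-y_7y_{12},\qquad A^4y_7=y_2^2,\qquad A^4y_{12}=y_2y_7.\]
Hence $\Oo_{H'}/\Oo_H\cong\Oo_{F_1\cup F_2}/\Oo_F$. This sheaf has no cohomology, since both curves are connected of arithmetic genus zero. So $H'\to T$ descends to $\psi\colon H\to T$, with $\psi_*\Oo_H=\Oo_T$ and $R^1\psi_*\Oo_H=0$.
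\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
Let $\phi\colon Y\to X$ be the contraction given by Lemmas \ref{real} and \ref{H}. We work at the point $R$, trivializing $\Oo(-E)\cong\Oo(-K_Y)$ by $y_1$. The function $sy_1$ on $X$ cuts out the reduced toric boundary on $T$. After multiplying $s$ by a unit, we may thus assume $s|_H=w$ near $R$.

For a function $g$ on $(Y,R)$, let $\ord g$ be one quarter of the order of $g|_H$ in $A,B$. The $y_1$-chart of $H$ is a cone with coordinates of order $1$, and $t\in\fm_R^2$. Hence $g\in\fm_R^2$ if and only if $\ord g\ge2$. We have
\[\ord x=5,\qquad\ord w=17,\qquad\ord x'=29,\qquad t\in\fm_R^2\setminus\fm_R^3.\]
This has three consequences.

(a) Both $s$ and $\fm_P$ lie in $\fm_R^2$. So $T_RE=T_RY$ has dimension $4$. Also $t\notin\fm_P^2$, and therefore $\edim X=4$.

(b) Every section $g/s$ of degree $1$ has zero differential at $R$. Indeed, on $H$ it is a series in the monomials $x^iw^j$ and $x'^iw^j$ with $i\ge0$ and $j\ge-1$. Their orders $5i+17j$ and $29i+17j$ never equal $1$.

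(c) One has $I^{(2)}\subset\fm_P^2$. If $g\in I^{(2)}$, then $s^2$ divides $g$, so $\ord g\ge34$ and none of $x,w,x'$ occurs in $g|_T$. Thus $g\equiv\alpha t$ modulo $\fm_P^2$ for a constant $\alpha$. As $g$ and $\fm_P^2$ lie in $\fm_R^4$, we get $\alpha=0$.

Now write $\phi$ as a weighted blowup in $\A^N$ and apply Lemma \ref{nec}. By (a), the differentials $d\tilde x_i$ must span the four-dimensional space $T_R^*E$. By (b), at least four indices have $b_i\ge2$. By (c), the corresponding $x_i$ lie in $\fm_P^2$. Four other coordinates are needed to span $\fm_P/\fm_P^2$. Hence $N\ge8$.
\end{proof}

\section{Contractions to smooth curves}
Before proving Theorem \ref{unb}, we give a small example of the phenomenon behind it.

\begin{ex}\label{five}
Let $C$ be the $x$-axis in
\[X=(x^2y+yz-xz^2-u^4=0)\subset\A^4.\]
The equation can be written as $(z+x^2)(y-xz+x^3)=x^5+u^4$, so $X$ is factorial with an isolated $cA_3$ point. Put $v=xy-z^2$ and $w=y^2+zv$, and give $(x,y,z,u,v,w)$ the weights $(0,2,1,1,3,5)$. Omitting bars, the proper transform $Y$ satisfies
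\begin{gather*}
sv=xy-z^2,\qquad su^4=xv+yz,\\
sw=y^2+zv,\qquad xw=zu^4+yv,\qquad zw=yu^4-v^2.
\end{gather*}
Over $x\ne0$ this is the ordinary blowup of $C$. Over the origin, where $x=s=0$, it is the line $y=z=v=0$. Near this line, the $u$-chart is smooth with coordinates $x,v,w$, and the $w$-chart is $\Cc^3_{u,y,v}/\frac15(1,2,3)$. So $Y\to X$ is a divisorial contraction to a smooth curve.

It is missing from the tables of \cite{CCC24} for Gorenstein $X$, in which every point of index at least $5$ has all its weights in $\{0,\pm1\}$. Case II-2 of that paper stops after adjoining $v$. But the ideal $(xy-z^2,\ xv+yz)$ obtained at that stage has the component $(x,z)$ and is not prime, contrary to \cite[Proposition 5.2]{CCC24}.
\end{ex}

For the general construction, fix integers $\beta_1>\dots>\beta_\rho\ge3$ and $2\le J_1<\dots<J_\rho$, and put $J_0=0$. Set $e_j=\beta_\nu$ for $J_{\nu-1}<j\le J_\nu$, and define
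\begin{equation}\label{rec}
u_0=-1,\quad u_1=1,\quad u_{j+1}=e_ju_j-u_{j-1},\qquad M_\nu=u_{J_\nu},\quad c_\nu=u_{J_\nu+1}.
\end{equation}
Note that $u_{j+1}>2u_j$ for $j\ge1$, and that $c_\nu\equiv-u_{J_\nu-1}$ modulo $M_\nu$.

\begin{pro}\label{chain}
There is a divisorial contraction to a smooth curve through a $cA$ point $P$ with $\edim(X,P)=4$, such that
\begin{enumerate}
\item $F$ has $\rho$ components, and contains points $Q_1,\dots,Q_\rho$ at which $Y$ has type $\frac1{M_\nu}(c_\nu,-c_\nu,1)$, the weights being normalized as in Theorem \ref{sing};
\item $I^{(a)}\subset\fm_P^2$ for $a>2\beta_1+4$.
\end{enumerate}
\end{pro}
\begin{proof}
{\bf Step 1.} We construct a toric surface. Let $\ell=2J_\rho$. Put $k_{2j-1}=e_j+2$ and $k_{2j}=1$ for $1\le j\le J_\rho$, and $k_{\ell+1}=k_{\ell+2}=0$. For $1\le i\le\ell$ define
\begin{align*}
m_0&=0,&m_1&=1,&m_{i+1}&=k_im_i-m_{i-1},\\
w_0&=(1,0),&w_1&=(1,1),&w_{i+1}&=k_{i+2}w_i-w_{i-1}.
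\end{align*}
By induction, $\det(w_i,w_{i+1})=1$, $\gcd(m_i,m_{i+1})=1$, $m_{2j-1}=u_j$ and $m_{2j}=u_j+u_{j+1}$. In particular $m_i>0$ for $i\ge1$. The second coordinates of $w_1,\dots,w_{\ell-1}$ are also positive. Indeed, by induction the ratio of consecutive ones exceeds $2$ after a coefficient at least $4$, and exceeds $\frac12$ after a coefficient $1$.

Put $v_i=m_{i+1}w_i-m_iw_{i+1}$ for $0\le i\le\ell$, and $d_i=k_i-k_{i+2}\ge0$. The vectors $v_i$ are primitive, and the recursions give
\[v_i-v_{i-1}=d_im_iw_i,\qquad\det(v_{i-1},w_i)=\det(v_i,w_i)=m_i.\]
The vector $m_{i+1}w_i-m_{i+2}w_{i-1}$ does not depend on $i$, because $m_{i+2}$ and $w_i$ obey the same recursion. For $i=1$ it equals $(1,k_1)$. For $i=\ell-1$ it equals $v_\ell$, since $w_\ell=-w_{\ell-2}$ and $w_{\ell+1}=-w_{\ell-1}$. Thus
\[v_0=(1,0),\qquad v_\ell=(1,k_1).\]

Every $v_i$ other than $v_0$ lies in the open upper half-plane, and $\det(v_{i-1},v_i)=d_im_i^2$. So the $v_i$ subdivide the cone $\langle v_0,v_\ell\rangle$ in counterclockwise order. They define a toric morphism $\psi\colon H\to T$, with $T$ of type $A_{k_1-1}$. We have $d_i>0$ exactly for $i=2J_\nu-1$ and $i=\ell$. Hence there are $\rho+1$ cones, and the exceptional curve $F$ has $\rho$ components.

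We have $\det(w_i,w_j)>0$ for $1\le i<j\le\ell-1$, and $\det(w_{\ell-1},w_\ell)=1$. So the broken line $v_0v_1\cdots v_\ell$ turns strictly left at each inner vertex. This means that $-K_H$ is $\psi$-ample.

\smallskip\noindent{\bf Step 2.} We smooth $H$. Suppose $d_i>0$. The sublattice spanned by $v_i$ and $w_i$ has index $m_i$, and the quotient is generated by $-w_{i+1}=(v_i-m_{i+1}w_i)/m_i$. So the cone $\langle v_{i-1},v_i\rangle$ defines the singularity
\[(\xi\eta=\zeta^{d_im_i})\subset\Cc^3_{\xi,\eta,\zeta}/\tfrac1{m_i}(m_{i+1},-m_{i+1},1).\]
Deform it to $\xi\eta=\zeta^{d_im_i}+t$. The total space is the terminal quotient singularity $\frac1{m_i}(m_{i+1},-m_{i+1},1)$.

Since the fibers of $\psi$ have dimension at most one, deformations of the singular points extend to a deformation $Y$ of the germ $(H,F)$ \cite[11.4]{KM92}. Lemma \ref{real} gives a divisorial contraction $Y\to X$, and (1) holds with $i=2J_\nu-1$.

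The Milnor fiber at the $i$-th point is a free $\mu_{m_i}$-quotient of that of $A_{d_im_i-1}$, so its Euler characteristic is $d_i$. The rest of $F$ is a union of copies of $\Cc^*$. Therefore
\[C\cdot T=\chi(Y_t)-\chi(X_t)=\sum_{i=1}^\ell d_i-k_1=k_2=1.\]
So $C$ is smooth with parameter $t$. In particular $t\notin\fm_P^2$, and $\edim X=4$.

\smallskip\noindent{\bf Step 3.} We prove (2). Take a component $F'$ of $F$, and let $\alpha$ be the first coordinate of its ray. The coefficient of $F'$ in $E|_H=K_H-\psi^*K_T$ is $\alpha-1$, so $\alpha\ge2$. The three monomial generators of $\Oo_T$ have order at most $k_1\alpha$ along $F'$. If $g\in I^{(a)}$ with $a>2k_1=2\beta_1+4$, then $g|_T$ has order at least $a(\alpha-1)>k_1\alpha$. Hence $g\in\Cc t+\fm_P^2$. Since $g$ vanishes on $C$ and $t$ is a parameter there, $g\in\fm_P^2$.
\end{proof}

For weighted blowups that need not be tight we use an elementary fact on lattices. Let $L\subset\Z^e$ be a sublattice. Call a nonzero element $\mathbf i$ of the monoid $L\cap\Z_{\ge0}^e$ an {\it atom} if it is not a sum of two nonzero elements of this monoid. Write $|\mathbf i|$ for the sum of its entries. Let $L[B]$ be the $\Q$-span of the atoms with $|\mathbf i|\le B$.

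\begin{lem}\label{atoms}
There is a number $\Theta(\rho,B)$ such that $L[B]$ contains at most $\Theta(\rho,B)$ atoms, for every $e\le\rho$ and every $L\subset\Z^e$.
\end{lem}
\begin{proof}
The lattice $L'=L\cap L[B]$ lies between a lattice generated by vectors of size at most $B$ and the saturation of that lattice. So there are only finitely many possibilities for $L'$. An atom of $L$ in $L[B]$ is an atom of $L'$, and $L'$ has finitely many atoms by Gordan's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unb}]
Choose distinct primes $q_1,\dots,q_\rho>3$, with product $q$. Choose $\beta_1>\dots>\beta_\rho\ge3$ such that
\[\beta_\nu\equiv2\pmod{3^{\rho+1}},\qquad
\beta_\nu\equiv\begin{cases}-2&\text{if }i=\nu\ge2\\ \phantom{-}2&\text{otherwise}\end{cases}\pmod{q_i}.\]
Then choose $J_1<J_2<\cdots<J_\rho$ successively so that
\begin{gather}
2J_\nu-1\equiv3^\nu\pmod{3^{\rho+1}},\qquad 2J_\nu-1\equiv0\pmod q,\qquad J_\nu\equiv\nu\pmod 2,\label{cong}\\
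J_1>2\beta_1+\rho+5,\qquad J_\nu>\rho+1+\Theta(\rho,M_\mu)\quad\text{for all }\mu<\nu.\label{grow}
\end{gather}
This is possible because $M_\mu$ does not depend on $J_{\mu+1},\dots,J_\rho$. Let $\phi$ be the contraction of Proposition \ref{chain}.

\smallskip\noindent{\bf Proof of (1).} Modulo $3^{\rho+1}$, the recursion \eqref{rec} gives $u_j\equiv2j-1$. So $M_\nu$ has $3$-adic valuation exactly $\nu$. In the same way $(c_1,M_1)\equiv(2,0)$ modulo $q$. For $\nu\ge2$ we have
\[\begin{pmatrix}c_\nu\\M_\nu\end{pmatrix}=\begin{pmatrix}\beta_\nu&-1\\1&0\end{pmatrix}^{J_\nu-J_{\nu-1}}\begin{pmatrix}c_{\nu-1}\\M_{\nu-1}\end{pmatrix},\]
and by \eqref{cong} the exponent is an odd multiple of $q$. Modulo $q_i$, the matrix is unipotent if $i\ne\nu$, and is the negative of a unipotent matrix if $i=\nu$. Its power is accordingly $1$ or $-1$.

Thus $q$ divides every $M_\nu$. Modulo $q_i$, we have $c_\nu\equiv-2$ for $2\le i\le\nu$ and $c_\nu\equiv2$ for the other $i$. Hence the $2\rho$ numbers $\pm c_\nu$ are distinct units modulo $q$.

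Consider a tight weighted blowup with weights $a_i$. Over $Q_\nu$, the section $s$ and the coordinates of weight zero vanish. Since $\Phi$ is injective on the orbit over $Q_\nu$, the weights of the nonvanishing coordinates have greatest common divisor $M_\nu$. So some positive weight is divisible by $M_\nu$ and has $3$-adic valuation $\nu$.

Since $d\Phi$ is injective, both $c_\nu$ and $-c_\nu$ occur modulo $M_\nu$ among $-1,a_1,\dots,a_N$. They are not $-1$, because $1<u_{J_\nu-1}<M_\nu/2$. So they occur among the $a_i$.

We have found $3\rho$ positive weights, and they are distinguished by their residues modulo $q$ and their $3$-adic valuations. Each is congruent to $0$ or $\pm u_{J_\nu-1}$ modulo some $M_\nu$. It is therefore at least $u_{J_1-1}\ge J_1-1>2\beta_1+4$. By Proposition \ref{chain}(2), the corresponding coordinates lie in $\fm_P^2$. Four more are needed to span $\fm_P/\fm_P^2$, so $N\ge3\rho+4$.

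\smallskip\noindent{\bf Proof of (2).} We first show that
\begin{equation}\label{edim}
\edim(E,Q_\nu)\ge J_\nu-1.
\end{equation}
Write $J=J_\nu$. The germ $(Y,Q_\nu)$ contains the surface $(\xi=0)$, of type $\frac1{u_J}(1,u_{J-1})$. Its Hirzebruch--Jung continued fraction is
\[u_J/u_{J-1}=[e_{J-1},\dots,e_2,e_1+1].\]
The singularity with fraction $[h_1,\dots,h_k]$ has embedding dimension $3+\sum(h_i-2)$ \cite{Rie74}. Hence $\edim(Y,Q_\nu)\ge J+2$. The ideal of $E$ at $Q_\nu$ is isomorphic to $\Oo(-K_Y)$, the module of functions of weight $1$. This module has three generators: $\zeta$, a power of $\xi$ and a power of $\eta$. So \eqref{edim} follows.

Now let $\phi$ be any weighted blowup in $\A^N$. We may assume $N\le\rho$. Since $C$ is smooth, $E$ is irreducible and Lemma \ref{nec} applies. Let $\Sigma_\nu\subset\mathcal A$ be the nonempty set of $i$ with $\tilde x_i(Q_\nu)\ne0$, and put
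\[L_\nu=\Bigl\{\mathbf i=(i_k)\in\Z^{\mathcal A\setminus\Sigma_\nu}\ \Big|\ \gcd(b_i\mid i\in\Sigma_\nu)\text{ divides }\sum_k b_ki_k\Bigr\}.\]
This lattice depends only on $\Sigma_\nu$.

At the image of $Q_\nu$, the maximal ideal of $\A^{N_0}\times\Pp(b_i)$ is generated by $N_0+|\Sigma_\nu|-1\le\rho$ coordinates along the toric stratum and by one function for each atom $\mathbf i$ of $L_\nu$. That function is the monomial $\tilde x^{\mathbf i}$ times a Laurent monomial in the variables of $\Sigma_\nu$. It extends to $Y$ near $Q_\nu$, and vanishes to order at least $|\mathbf i|$ on the canonical cover $\Cc^3$.

Every $\mu_{M_\nu}$-invariant monomial of degree greater than $M_\nu$ is a product of two nonconstant invariant monomials. So atoms with $|\mathbf i|>M_\nu$ contribute nothing to the cotangent space of $E$. By \eqref{edim}, the lattice $L_\nu$ therefore has at least $J_\nu-1-\rho$ atoms with $|\mathbf i|\le M_\nu$.

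By \eqref{grow}, this number is positive and exceeds $\Theta(\rho,M_\mu)$ for all $\mu<\nu$. If $\mu<\nu$ and $\Sigma_\mu=\Sigma_\nu$, then Lemma \ref{atoms}, applied to $L=L_\mu=L_\nu$, gives
\[0\ne L[M_\mu]\subsetneq L[M_\nu].\]
Hence at most $N$ of the points $Q_\nu$ share the same set $\Sigma_\nu$. There are fewer than $2^N$ possible sets, so $\rho<N2^N$.
\end{proof}

The following table summarizes the bounds on $N$.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|}
\hline
Fiber & Always enough & Examples, tight & Examples, arbitrary\\
\hline
$\rho=1$ & $8$ & $N\ge8$ & $N\ge8$\\
\hline
$\rho\ge2$ & $3\rho+9$ & $N\ge3\rho+4$ & $N2^N>\rho$\\
\hline
\end{tabular}
\medskip
\caption{Ambient dimension of divisorial contractions to curves.}
\end{table}

\end{document}
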